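# Extensive Chaos in a Doi Model for Active Liquid Crystal Films

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Doi model for a film of active liquid crystal on a substrate. A Smoluchowski equation with Maier–Saupe alignment is coupled to a Stokes equation with friction and with active, viscous and elastic stresses. The system is autonomous, unforced and invariant under rigid motions of the plane. For an open set of parameters, we prove that its dynamics is extensively chaotic: on a periodic square of side $L$, the topological entropy and the dimension of the global attractor are bounded above and below by constant multiples of $L^2$. The lower bound comes from pairs of nematic nuclei which swim chaotically and can be kept apart for all time.

*2020 Mathematics Subject Classification.* 35Q35, 76A15, 37L30, 37B40.

*Keywords.* Doi model; active turbulence; space-time chaos; topological entropy.

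## 1. Introduction

An active liquid crystal consists of orientable particles which consume fuel and exert stresses on the surrounding fluid. Films of such materials develop irregular flows without any external forcing and at negligible Reynolds number. This phenomenon is called active turbulence (cf. [2, 23]). It is believed to be *extensive* chaos in the sense of Ruelle [21]: the entropy and the number of degrees of freedom should be proportional to the area. The evidence for this is numerical (cf. [4, 9]).

The kinetic description of these materials builds on Doi's theory and on its inhomogeneous version by E and Zhang [11]. Active versions were developed in [22, 12, 14]. Chen and Liu [6] constructed global weak solutions in the dilute case. Sieber [25] did so for the model of E and Zhang with active and viscous stresses, and noted that activity acts as an internal source of energy. Stability of the isotropic state was studied in [1, 8]. These results leave open whether the energy source can sustain extensive chaos.

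For dissipative equations in general, upper bounds proportional to the volume are well understood (cf. [7, 29], and [4] for a phenomenological model of active turbulence). Lower bounds on the entropy are much harder, because instability of an equilibrium does not imply chaos. Mielke and Zelik obtained them for a specially constructed reaction-diffusion system [20] and for a periodically forced Swift–Hohenberg equation [30]. The closest earlier work is that of Turaev and Zelik [26], who treated a one-dimensional quintic complex Ginzburg–Landau equation with broken phase symmetry. We know of no such result for an active fluid.

Our main contribution is Main Theorem 5.2. For the model $(\mathcal P)$ below and an open set of parameters, the global attractor $\mathcal A_L$ on the torus of side $L$ satisfies
$$cL^2\le h_{\rm top}(\mathcal A_L)\le CL^2,\qquad cL^2\le\dim\mathcal A_L\le CL^2$$
for all large $L$.

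The parameter set is small. The suspension is close to the spinodal point of the isotropic phase, and activity, flow alignment, friction, anchoring and passive stresses are weak. The orbits we construct are unstable, and we make no claim about typical initial data.

From [26] we take the plan of filling space with chaotic pairs of localized structures whose drift is kept under control. The structures and the source of chaos are different here. We use critical nuclei of the nematic phase in the metastable isotropic phase. Each nucleus is a force dipole, and two perpendicular dipoles swim. At a particular distance, about $2.3$ screening lengths, their shape obeys a system of Lorenz type. It has a horseshoe whose two symbols are left and right turns of the swimmer. We use some symbols to steer and the others to produce entropy.

The paper is organized as follows. Section 1.1 introduces the model. Section 2 fixes notation and computes the motion of two dipoles formally. In Section 3, we construct the nuclei and justify this computation, uniformly in the number of nuclei. Section 4 treats the resulting finite-dimensional dynamics. In Section 5, we prove the upper bounds and the main theorem.

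### 1.1. Doi model for an active film

Let $\mathbf x\in\mathbb R^2/L\mathbb Z^2$ and $\mathbf m\in\mathbb S^2$. We write $\langle\cdot\rangle$ for the mean over $\mathbb S^2$, and $\nabla_g$, $\operatorname{div}_g$, $\Delta_g$ for the operators on the sphere. The velocity $\mathbf u$ is planar. Its gradient is extended by zeros to a $3\times3$ matrix with symmetric part $D$ and antisymmetric part $W$. The model $(\mathcal P)$ for the distribution $\psi(\mathbf x,\mathbf m,t)$ reads
$$\partial_t\psi+\mathbf u\cdot\nabla\psi+\operatorname{div}_g(\psi\,\mathbf b[\mathbf u])=\Delta\psi+\operatorname{div}_g\mathbf j,\tag{1.1}$$
$$-\Delta\mathbf u+\Gamma\mathbf u+\nabla \mathrm p=\operatorname{div}(\alpha Q[\psi]+\beta\,\mathbb T),\qquad\operatorname{div}\mathbf u=0.\tag{1.2}$$
Here, with $P(t):=(3t^2-1)/2$,
$$\mathbf b[\mathbf u]:=W\mathbf m+B(I-\mathbf m\otimes\mathbf m)D\mathbf m,\qquad Q[\psi]:=\langle\psi\,(\mathbf m\otimes\mathbf m-I/3)\rangle,$$
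$$\mathbf j:=\nabla_g\psi+\psi\nabla_gV,\qquad V:=-\xi\,\mathbf m\cdot Q[\psi]\mathbf m-hP(m_3),$$
$$\mathbb T:=\tfrac12\langle\psi\,(\mathbf m\cdot D\mathbf m)\,\mathbf m\otimes\mathbf m\rangle+\big\langle\tfrac{1+B}2\,\mathbf j\otimes\mathbf m-\tfrac{1-B}2\,\mathbf m\otimes\mathbf j\big\rangle.$$
Only the planar $2\times2$ block of the stress enters (1.2).

The parameters are the Maier–Saupe strength $\xi$, the anchoring strength $h$, Jeffery's shape parameter $B\in[-1,1]$, the activity $\alpha$, the friction $\Gamma>0$ and the weight $\beta\ge0$ of the passive stresses. Both diffusivities have been scaled to one.

This is the model of [12, 14] for immotile particles, written for spheroids in a film, with friction and anchoring by the substrate. For $B=1$, the stresses have the same form as in [25]. In contrast to [25], there is no inertia, the potential is local, and it exerts only a torque. In particular, the condition $\langle\psi\rangle\equiv1$ is preserved.

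## 2. Preliminaries

### 2.1. Notation

We set $\mathbf n(\theta):=(\cos\theta,\sin\theta)$ and $\mathbf n^\perp(\theta):=\mathbf n(\theta+\pi/2)$. The vorticity is $\omega$. The modified Bessel functions are $I_k$ and $K_k$. Products of spaces carry the maximum norm. **No constant depends on $L$ or on the number of nuclei.**

Let $\Pi$ be the projection onto spherical harmonics of degree two. Then $\mathbf m\cdot Q[f]\mathbf m=\frac2{15}\Pi f$. For harmonics $f$ of degree two, integration by parts gives
$$-\Pi\operatorname{div}_g(f\nabla_gf)=3\Pi(f^2).\tag{2.1}$$
The map $f\mapsto\Pi(P(m_1)f)$ has the eigenfunctions
$$P(m_1),\quad m_1m_2,\quad m_2^2-m_3^2,\qquad\text{with eigenvalues }\ \tfrac27,\ \tfrac17,\ -\tfrac27.\tag{2.2}$$

### 2.2. Function spaces

For non-integer $a>0$, let $C^a$ be the space of bounded Hölder functions on $\mathbb R^2\times\mathbb S^2$ or $\mathbb R^2$, with norm $\|\cdot\|_a$. Functions on the torus are regarded as periodic functions on the plane. For $a\le b$ and $t\le1$, the heat semigroup maps $C^a$ to $C^b$ with norm at most $Ct^{-(b-a)/2}$. Thus a smooth nonlinearity $C^{3/2}\to C^{1/2}$ generates smooth local solution maps on $C^{3/2}$.

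The phase space $\mathcal X_L$ consists of the $L$-periodic $\psi\in C^{3/2}$ which are nonnegative, even in $\mathbf m$, and satisfy $\langle\psi\rangle\equiv1$. We write $S(t)$ for the solution operator of $(\mathcal P)$, $h_{\rm top}$ for the topological entropy of $S(1)$, and $\dim$ for the upper box dimension.

### 2.3. Formulae for the screened Stokes flow

Let $\mathcal U_\Gamma$ map a stress to the solution $\mathbf u$ of (1.2), where $\Gamma\le1$. For $\Gamma=1$, the stream function is the convolution of the curl of the force with $-(\log|\mathbf x|+K_0(|\mathbf x|))/2\pi$. By scaling, the $k$-th derivatives of the kernel of $\mathcal U_\Gamma$ are bounded by
$$C_k|\mathbf x|^{-1-k}(1+\Gamma|\mathbf x|^2)^{-1}.\tag{2.3}$$
Hence $\nabla\mathcal U_\Gamma$ is a Calderón–Zygmund operator with an integrable tail. It follows that $\mathcal U_\Gamma$ maps $C^a$ to $C^{a+1}$ and $L^4_{\rm uloc}$ to $W^{1,4}_{\rm uloc}$, with norm $O(\Gamma^{-1/2})$. It depends continuously on $\Gamma$.

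We introduce
$$G(\varrho):=\frac2{\varrho^2}-K_2,\qquad H:=\frac{4G}\varrho,\qquad\Omega:=K_2+\frac{4G'}\varrho,\qquad M:=\frac{48}{\varrho^4}-K_4.$$

**Lemma 2.1.** *Let the friction be $R^{-2}$ and the stress be $2\pi s\,(2\mathbf n(\theta)\otimes\mathbf n(\theta)-I)\delta_0$. At $\mathbf x=R\varrho\,\mathbf n(\phi)$, with $\vartheta:=\theta-\phi$ and $\vartheta':=\theta'-\phi$, we have*
$$\mathbf u=-\frac sR\Big(\frac H2\cos2\vartheta\ \mathbf n(\phi)+G'\sin2\vartheta\ \mathbf n^\perp(\phi)\Big),\qquad\omega=\frac s{R^2}K_2\sin2\vartheta,$$
$$\mathbf n^\perp(\theta')\cdot D\mathbf n(\theta')=-\frac s{4R^2}\big(M\sin2(\vartheta'+\vartheta)+K_0\sin2(\vartheta'-\vartheta)\big).$$

*Proof.* By scaling, let $R=1$. Write $\mathbf u=(\partial_2\chi,-\partial_1\chi)$. The curl of the force is $2\pi s\operatorname{Im}(e^{2i\theta}(\partial_1-i\partial_2)^2\delta_0)$, so $\chi=sG\sin2\vartheta$. Now use $\omega=-\Delta\chi$, $D_{11}+iD_{12}=-\frac i2(\partial_1+i\partial_2)^2\chi$, and $(\partial_1+i\partial_2)(K_ke^{ik\phi})=-K_{k+1}e^{i(k+1)\phi}$. ∎

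**Lemma 2.2.** *There is $\varrho_0\in(2.2,2.3)$ at which $\Omega=0$, $\Omega'<0$, $H>0$, $M>3K_0$, and*
$$\Theta:=\frac{\pi K_2}{\sqrt{H|\Omega'|}}\in(0,\pi).$$

*Proof.* The recurrence relations give
$$\varrho^4\Omega=(\varrho^4+8\varrho^2)K_0+(6\varrho^3+16\varrho)K_1-16,\qquad(\varrho^4\Omega)'=-\varrho^2U,$$
where $U:=(\varrho^2-4)K_1+2\varrho K_0$. The tabulated values of $(K_0,K_1)$, accurate to $10^{-5}$, are $(0.08927,0.10790)$ at $2.2$ and $(0.07914,0.09498)$ at $2.3$. Thus $\varrho^4\Omega>0.2$ at $2.2$ and $\varrho^4\Omega<-0.004$ at $2.3$. This gives $\varrho_0$, and $\Omega'=-U/\varrho^2<0$ there. Using $\Omega=0$ to eliminate $48/\varrho^4$, we find $M=2K_0+10K_1/\varrho>3K_0$.

The functions $\varrho^2K_2$, $K_1$ and $\varrho K_0$ decrease on $[2.2,2.3]$. Hence $\varrho^2K_2\le0.907$ and $U\ge0.44$ on this interval. So $H>0$, and
$$\frac{\Theta^2}{\pi^2}=\frac{\varrho\,(\varrho^2K_2)^2}{4(2-\varrho^2K_2)U}\le\frac{2.3\cdot0.907^2}{4\cdot1.093\cdot0.44}<1.\qquad∎$$

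### 2.4. Formal motion of two dipoles

Consider two dipoles of strength $s>0$ with positions $\mathbf X_i$ and angles $\theta_i$. Suppose that each moves in the flow of the other according to
$$\dot{\mathbf X}_i=\mathbf u,\qquad\dot\theta_i=\tfrac12\omega+\ell\,\mathbf n^\perp(\theta_i)\cdot D\mathbf n(\theta_i).$$
Write $\mathbf X_1-\mathbf X_2=r\,\mathbf n(\phi)$, $r=R\varrho$, $\vartheta_i=\theta_i-\phi$ and $c_\pm=\cos(\vartheta_1\pm\vartheta_2)$. In the time variable $st/R^2$, Lemma 2.1 yields
$$\begin{aligned}\dot c_+&=(1-c_+^2)(-\Omega c_-+\ell Mc_+),&\dot\varrho&=-Hc_+c_-,\\ \dot c_-&=(1-c_-^2)(K_2c_++\ell K_0c_-),&\dot\phi&=-\frac{2G'}\varrho\sin(\vartheta_1+\vartheta_2)\,c_-.\end{aligned}\tag{2.4}$$
We shall stay close to $(\vartheta_1,\vartheta_2)=(0,\pi/2)$. There, $c_\pm$ are small coordinates, and the midpoint $\overline{\mathbf X}$ satisfies
$$R^{-1}\dot{\overline{\mathbf X}}=\tfrac12H\,\mathbf n(\phi)+O(|c_+|+|c_-|).\tag{2.5}$$
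Related equations for dipoles in supported membranes were studied by Manikantan [19].

## 3. Finite-dimensional approximations

Let $\delta>0$ and $\eta$ be small. We set
$$\xi':=1-\frac\delta6,\qquad\xi:=\frac{15}2\xi',\qquad\psi_\eta:=\frac{e^{\eta P(m_3)}}{\langle e^{\eta P(m_3)}\rangle},\qquad h:=\eta-5\xi'\langle\psi_\eta P(m_3)\rangle.\tag{3.1}$$
Then $\psi_\eta$ is an equilibrium. We write $\psi=\psi_\eta+\delta f(\sqrt\delta\,\mathbf x,\mathbf m,\delta t)$ and divide the velocity by $\sqrt\delta$. For $\beta=0$, the model becomes
$$\partial_tf=\mathcal F(f):=\Delta f+\mathcal R_\eta f+\mathcal N(f,f)+\mathcal J(\mathbf u,f),\qquad\mathbf u=\alpha\,\mathcal U_{\Gamma/\delta}Q[f],\tag{3.2}$$
where
$$\begin{aligned}\mathcal R_\eta f&:=\delta^{-1}\operatorname{div}_g\big(\nabla_gf-\eta f\nabla_gP(m_3)-\xi'\psi_\eta\nabla_g\Pi f\big),\\ \mathcal N(f,\tilde f)&:=-\tfrac{\xi'}2\operatorname{div}_g(f\nabla_g\Pi\tilde f+\tilde f\nabla_g\Pi f),\\ \mathcal J(\mathbf u,f)&:=-\mathbf u\cdot\nabla f-\operatorname{div}_g\big((\delta^{-1}\psi_\eta+f)\,\mathbf b[\mathbf u]\big).\end{aligned}$$
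Throughout this section, functions have mean zero over the sphere and are even in $\mathbf m$ and in $m_3$. This class is invariant under the evolution, also for $\beta>0$.

### 3.1. Existence of nuclei

Let $w$ be the positive radial decaying solution of $\Delta w-w+w^2=0$ in $\mathbb R^2$. We use the following known fact (cf. [18, 5]): the operator $\Delta-1+2w$ has exactly one positive eigenvalue, which is simple, and its kernel is spanned by $\partial_1w$ and $\partial_2w$.

We write $\partial_\theta$ for the generator of rotations of the variable $\mathbf m$ about the third axis.

**Lemma 3.1.** *For small $\delta$, and $|\eta|$ small depending on $\delta$, there is a solution $f_*$ of $\Delta f+\mathcal R_\eta f+\mathcal N(f,f)=0$ with the following properties.*

*i) It is radial in $\mathbf x$ and even in each $m_k$. For $\eta=0$, it depends on $\mathbf m$ only through $m_1$.*

*ii) For some $c>0$, the spectrum of $\mathcal L:=\Delta+\mathcal R_\eta+2\mathcal N(f_*,\cdot)$ in $\{\operatorname{Re}\lambda\ge-c\}$ consists of a simple eigenvalue $\lambda_*>0$ and the semisimple eigenvalue $0$. The kernel has the basis $-\partial_1f_*,-\partial_2f_*,\partial_\theta f_*$. On the spectral complement, $e^{t\mathcal L}$ decays exponentially in $C^{3/2}$.*

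*iii) The function $f_*$, these four eigenfunctions, and the adjoint eigenfunctions are smooth and depend continuously on $\eta$. Together with all derivatives, they are $O(e^{-0.9|\mathbf x|})$.*

*Proof.* For $|\sigma|\le0.9$, let $E^k_\sigma$ be the space of $f$ such that $e^{\sigma|\mathbf x|}f$ is bounded and continuous with values in $H^k(\mathbb S^2)$. Since $\Pi$ has finite rank, $\mathcal N$ is bounded from $H^2\times H^2$ to $H^1$.

*Existence for $\eta=0$.* The operator $\mathcal R_0$ equals $-1$ on the range of $\Pi$, and it equals $\delta^{-1}\Delta_g\le-20/\delta$ on the complement. On the complement, therefore,
$$\|e^{t\mathcal R_0}\|_{H^1\to H^2}\le C(\delta/t)^{1/2}e^{-10t/\delta}.$$
Integrating $e^{-\lambda t}e^{t\Delta}e^{t\mathcal R_0}$ over $t>0$, we obtain
$$(\lambda-\Delta-\mathcal R_0)^{-1}=(\lambda+1-\Delta)^{-1}\Pi+O(\delta)\quad\text{from }E^1_\sigma\text{ to }E^2_\sigma,\tag{3.3}$$
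uniformly for $\operatorname{Re}\lambda\ge-0.1$.

By (2.1), the equation $f=(-\Delta-\mathcal R_0)^{-1}\mathcal N(f,f)$ becomes $\Delta f-f+3\Pi(f^2)=0$ at $\delta=0$. By (2.2), this has the solution
$$f_0:=\tfrac76\,w\,P(m_1).$$
Its linearization is self-adjoint and acts on the three harmonics in (2.2) as
$$\Delta-1+2w,\qquad\Delta-1+w,\qquad\Delta-1-2w.$$
The second operator has the simple top eigenvalue $0$, with the positive eigenfunction $w$. The third is negative. Hence the linearization is invertible on functions which are radial in $\mathbf x$ and even in each $m_k$. The implicit function theorem in $E^2_{0.9}$ gives $f_*$, with $f_*\to f_0$ as $\delta\to0$. It also applies in the subspace of functions of $(|\mathbf x|,m_1)$, which proves i).

*Spectrum for $\eta=0$.* We have
$$(\lambda-\mathcal L)^{-1}=\big[I-2(\lambda-\Delta-\mathcal R_0)^{-1}\mathcal N(f_*,\cdot)\big]^{-1}(\lambda-\Delta-\mathcal R_0)^{-1}.$$
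By (3.3), this converges in norm as $\delta\to0$, uniformly in $\operatorname{Re}\lambda\ge-c$ outside small discs around the two limiting eigenvalues. So the Riesz projections converge to the orthogonal projections of the limit problem, and they have ranks one and three. The symmetries provide three independent elements of the kernel, and these exhaust the range of the second projection.

*Conclusion.* For fixed $\delta$, we have $\mathcal R_\eta-\mathcal R_0=O(\eta)$ from $H^2$ to $H^1$. The same arguments therefore apply for small $\eta$. The cases $\sigma=\pm0.9$ and elliptic regularity give iii). On $C^{1/2}$, the operator $\mathcal L$ is sectorial and is a relatively compact perturbation of $\Delta+\mathcal R_\eta$. Its spectrum in $\operatorname{Re}\lambda\ge-c$ thus consists of eigenvalues. Their generalized eigenfunctions lie in $E^2_0$, so they are those already found. Sectoriality gives the decay in ii). ∎

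For $p=(\mathbf X,\theta)$, let $f_p$ be $f_*$ translated by $\mathbf X$ and rotated by $\theta$. We call it a *nucleus*. Let $e_p$ be its unstable eigenfunction. Let $\pi_p$, with values in $\mathbb R^2\times\mathbb R$, and $\varpi_p$ be the adjoint eigenfunctionals, normalized by $\pi_p\partial_pf_p=I$ and $\varpi_pe_p=1$.

By symmetry, for $p=0$ the adjoint translation modes are of the form $x_k$ times a function which is radial in $\mathbf x$ and even in each component of $\mathbf m$. The adjoint rotation mode is radial in $\mathbf x$ and odd in $m_1$ and in $m_2$.

### 3.2. Interaction of nuclei

The eigenvalue $-1$ of $\mathcal R_0$ splits into a simple eigenvalue $-k_0^2$ and a double eigenvalue $-k_2^2$ of $\mathcal R_\eta$. Let $Y_0$ and $Y_2$ be the eigenfunctions which continue $P(m_3)$ and $m_1^2-m_2^2$. Their azimuthal wave numbers are $0$ and $2$. First-order perturbation theory and (2.2) give
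$$\frac{d(-k_l^2)}{d\eta}\Big|_{\eta=0}=\frac{3(1+\xi')}\delta\,\frac{\langle P(m_3)Y_l^2\rangle}{\langle Y_l^2\rangle}=\pm\frac{6(1+\xi')}{7\delta},\tag{3.4}$$
with the upper sign for $l=0$. Hence $k_2-k_0$ vanishes at $\eta=0$ and has positive derivative there.

**Lemma 3.2.** *For small $\delta$ and $\eta$, there are positive numbers $\mathfrak m$, $\ell_0$, continuous in $\eta$, and positive constants $C_1$, $C_2$ such that the following holds.*

*i) The traceless planar part of $\int Q[f_p]\,d\mathbf x$ is $\mathfrak m\,(2\mathbf n(\theta)\otimes\mathbf n(\theta)-I)$.*

*ii) For smooth divergence-free $\mathbf u$,*
$$\pi_p\mathcal J(\mathbf u,f_p)=\Big(\mathbf u(\mathbf X)+O([\mathbf u]_2),\ \tfrac12\omega(\mathbf X)+B\ell_0\,\mathbf n^\perp(\theta)\cdot D(\mathbf X)\mathbf n(\theta)+O([\mathbf u]_3)\Big),$$
*where $[\mathbf u]_k:=\sup e^{-|\mathbf x-\mathbf X|/2}|\nabla^k\mathbf u|$. The left-hand side vanishes if $\mathbf u$ is the flow generated by $f_p$.*

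*iii) Let $\mathbf X_1-\mathbf X_2=r\,\mathbf n(\phi)$. Up to an error $O(e^{-3r/2})$ in $C^1$,*
$$2\pi_{p_1}\mathcal N(f_{p_1},f_{p_2})=\Big(-\tfrac{C_1}4\big[A_0(r)+3A_2(r)\cos2(\theta_1-\theta_2)\big]\mathbf n(\phi),\ -C_2\tilde A_2(r)\sin2(\theta_1-\theta_2)\Big).$$
*As $r\to\infty$ and $\eta\to0$, we have $A_l/K_0(k_lr)\to1$ and $A_l'/K_0(k_lr)\to-1$. The same holds for $\tilde A_2$.*

*Proof of i).* The form follows from symmetry. Positivity follows from $f_*\to f_0$.

*Proof of ii).* Let $p=0$ and expand $\mathbf u$ at the origin. Translation modes are odd in $\mathbf x$. Hence the constant part of $\mathbf u$ contributes $\mathbf u(0)$ to the first component, and the linear part contributes nothing.

For the second component, the transport term and the entry $D_{11}$ drop out by parity in $m_2$. The part of $\nabla\mathbf u$ which is linear in $\mathbf x$ drops out by parity in $\mathbf x$. The term containing $W$ equals $\frac12\omega\,\partial_\theta f_*$. The contribution of $D_{12}(0)$ defines $\ell_0$. As $\delta\to0$ with $\eta=0$, the leading part of the term containing $D$ is $3B\delta^{-1}\mathbf m\cdot D\mathbf m$. Since
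$$\langle\partial_\theta P(m_1)\ \mathbf m\cdot D\mathbf m\rangle=\tfrac25D_{12},$$
the number $\delta\ell_0$ has a positive limit.

If $\mathbf u$ is generated by $f_*$, then $\mathcal J(\mathbf u,f_*)$ is invariant under the reflections $(x_k,m_k)\mapsto(-x_k,-m_k)$, $k=1,2$. Each of the three adjoint modes is odd under one of these.

*Proof of iii).* In $f_*=(-\Delta-\mathcal R_\eta)^{-1}\mathcal N(f_*,f_*)$, the source is radial and $O(e^{-1.8|\mathbf x|})$. Let $n_l$ be its component along $Y_l$. The rest of the spectrum of $\mathcal R_\eta$ lies to the left of $-4$. Thus, for $|\mathbf x|\ge1$ and with derivatives,
$$f_*=\sum_{l=0,2}c_lK_0(k_l|\mathbf x|)Y_l+O(e^{-1.7|\mathbf x|}),\qquad c_l=\frac1{2\pi}\int n_l\,I_0(k_l|\mathbf x|)\,d\mathbf x.$$
We insert this for $f_{p_2}$. The functional $\pi_{p_1}\mathcal N(f_{p_1},\cdot)$ has a density of size $O(e^{-1.8|\mathbf x-\mathbf X_1|})$, which gives the error bound. The parities of the adjoint modes give the stated dependence on $\phi$ and $\theta_1-\theta_2$.

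The asymptotic behaviour in $r$ follows by dominated convergence from
$$K_0(k_l|\mathbf x+r\mathbf n|)/K_0(k_lr)\to e^{-\mathbf x\cdot\mathbf n}$$
and the corresponding limit for the derivative. The limiting constants are those at $\eta=0$. There $\sum c_lY_l$ is a multiple of $P(m_1)$, and the adjoint translation modes are axisymmetric in $\mathbf m$. So the first component is proportional to
$$P(\cos(\theta_1-\theta_2))=\tfrac14\big(1+3\cos2(\theta_1-\theta_2)\big),$$
which explains the factor $3$.

Finally, $C_1$ and $C_2$ converge as $\delta\to0$, because $f_*$ and the projections converge in the weighted spaces. At $\delta=0$, the two components are positive multiples of the derivatives with respect to $\mathbf X_1$ and $\theta_1$ of
$$P(\cos(\theta_1-\theta_2))\int w(\mathbf x-\mathbf X_1)^2e^{-\mathbf x\cdot\mathbf n(\phi)}\,d\mathbf x,$$
with $\phi$ held fixed. Hence both limits are positive. ∎

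From now on $\delta$ is fixed, and so small that $\delta\|f_*\|_\infty\le\frac14$.

### 3.3. A uniform reduction

Let $R$ be large and set
$$r_0:=\varrho_0R,\qquad\Gamma:=\delta R^{-2},\qquad\nu:=e^{-0.8r_0}.$$
Assume that $0<\alpha\le R^3e^{-r_0}$.

We now let $p=(p_1,\dots,p_n)$ denote a periodic configuration, and $f_p$ the sum of all its nuclei, including periodic copies. We collect the functionals into vectors $\pi_p$ and $\varpi_p$. We define $E_pa:=\sum a_ie_{p_i}$, again periodized. Let $\mathcal C_\rho$ be the set of configurations in which all distances, including those to periodic copies, exceed $\rho r_0$.

In this subsection, $O(\cdot)$ bounds both a quantity and its local Lipschitz constant. The next lemma belongs to the theory of approximately invariant manifolds of pulses (cf. [3, 30]). We prove it because we need uniformity in $n$ in the presence of a nonlocal flow.

**Lemma 3.3.** *There is $T>0$ with the following property for large $R$ and small $\eta$. Let $S_T$ be the time-$T$ map of (3.2). There are maps $\Psi$ on $\mathcal C_{0.98}$ and $\mathcal G$ on $\mathcal C_{0.99}$ such that*
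$$S_T\circ\Psi=\Psi\circ\mathcal G,\qquad\Psi(p)=f_p+O(\nu),\qquad\mathcal G(p)=p+T\pi_p\mathcal F(f_p)+O(\nu^2).$$
*The same conclusion, with the same $f_p$, $\pi_p$ and $\mathcal F$, holds for $(\mathcal P)$ after a change of $(\xi,h,B,\alpha,\Gamma,\beta)$ which is sufficiently small depending on $R$.*

*Proof.* *Estimates at $f_p$.* Choose $T$ so large that $\Lambda:=e^{\lambda_*T}\ge4$ and that $e^{T\mathcal L}$ is sufficiently small on the spectral complement. Write $S':=DS_T(f_p)$ and $\mathcal Q_p:=I-(\partial_pf_p)\pi_p-E_p\varpi_p$. We claim that on $\mathcal C_{0.98}$
$$S_Tf_p-f_p=O(\nu),\qquad\pi_p(S_Tf_p-f_p)=T\pi_p\mathcal F(f_p)+O(\nu^2),\tag{3.5}$$
$$(\pi_p,\varpi_p)(\partial_pf_p,E_p)=I+O(\nu),\tag{3.6}$$
$$\pi_pS'=\pi_p+O(\nu),\qquad\varpi_pS'=\Lambda\varpi_p+O(\nu),\qquad S'E_p=\Lambda E_p+O(\nu),\tag{3.7}$$
$$\|\mathcal Q_pS'\|_{C^{3/2}\to C^{3/2}}\le\tfrac14.\tag{3.8}$$

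We first prove supremum bounds on $\mathcal C_{0.97}$, with $\nu_1:=e^{-0.85r_0}$ in place of $\nu$. By Lemma 3.1 iii), the overlaps of one nucleus or eigenfunction with all the others sum to at most $C\nu_1$. The flow terms are at most $C\alpha R\le C\nu_1$. This gives (3.6) and $\|\mathcal F(f_p)\|_{1/2}\le C\nu_1$. Hence the solution $f(t)$ starting at $f_p$ stays within $C\nu_1$ of $f_p$ up to time $T$.

For the same reasons, the operators
$$\pi_pD\mathcal F(f(t)),\qquad\varpi_p\big(D\mathcal F(f(t))-\lambda_*\big),\qquad\big(D\mathcal F(f(t))-\lambda_*\big)E_p$$
have norm at most $C\nu_1$. Integration in time gives (3.7). It also gives the second part of (3.5), since $|\pi_p\mathcal F(f(t))-\pi_p\mathcal F(f_p)|\le C\nu_1^2$.

All these quantities have derivatives in $p$ of any fixed order $k$ bounded uniformly in $R$ and $n$. Interpolation along segments of unit length turns a supremum bound $\nu_1^j$ into a bound $C_k\nu_1^{j(1-1/k)}$ for the first derivative. For large $k$, we obtain (3.5)–(3.7).

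To prove (3.8), fix a unit disc in the plane and a nearest nucleus $p_i$. Compare a solution of the linearized equation with the solution, for the same initial value, of the equation linearized at the single nucleus $p_i$ without flow. The difference solves the latter equation with a source. Up to terms of size $C\nu_1$, this source is exponentially concentrated at the other nuclei, whose distance from the disc is at least $r_0/4$. By the heat kernel bounds, the difference on the disc is at most $C_Te^{-cR}$ times the norm of the initial value. Lemma 3.1 ii) and (3.7) now give (3.8).

*An extended system.* For $a\in\mathbb R^n$ and periodic $v\in C^{3/2}$, put
$$d:=S_T(f_p+E_pa+v)-f_p,$$
$$p':=p+\pi_pd,\qquad a':=\varpi_pd,\qquad v':=f_p+d-f_{p'}-E_{p'}a'.$$
By construction, $S_T(f_p+E_pa+v)=f_{p'}+E_{p'}a'+v'$. Moreover, $v'-\mathcal Q_pd$ is quadratic in $d$.

Let $\chi(p)\in[0,1]$ be a $1$-Lipschitz function of the minimal distance which equals $1$ on $\mathcal C_{0.99}$ and vanishes outside $\mathcal C_{0.98}$. Define
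$$(g_1,g_2,g_3):=\chi(p)\,(p'-p,\ a'-\Lambda a,\ v')$$
for all $p$, and for $\|v\|\le M_1\nu$, $|a|\le M_2\nu$. By (3.5)–(3.7),
$$(g_1,g_2,g_3)=\chi(p)\,(\pi_pv,\ \Lambda\varpi_pv,\ \mathcal Q_pS'v)+O(\nu).\tag{3.9}$$
For large $R$, the supremum bound on the remainder does not depend on $M_1$ and $M_2$.

*Bounded orbits.* Orbits of $(p,a,v)\mapsto(p+g_1,\Lambda a+g_2,g_3)$ which obey these bounds for all $j\in\mathbb Z$ are exactly the solutions of
$$p^j=p^0+\sum_{i=0}^{j-1}g_1^i,\qquad a^j=-\sum_{i\ge j}\Lambda^{j-i-1}g_2^i,\qquad v^j=g_3^{j-1}.$$
Here $g^i:=g(p^i,a^i,v^i)$, and the first sum means $-\sum_{i=j}^{-1}$ for $j<0$.

Choose first $M_1$ and then $M_2$ large. By (3.8) and (3.9), the right-hand sides preserve the bounds. They define a contraction in the norm
$$\sup_j2^{-|j|}\max\big(|p^j|,|a^j|,\nu^{-1/2}\|v^j\|\big).$$
So there is a unique orbit for each $p^0$, and it depends Lipschitz continuously on $p^0$. Taking differences in the equations for $v$ and $a$ shows that $a^j$, $v^j$ and $p^j-p^0$ are $O(\nu)$ as functions of $p^0$, for $|j|\le1$.

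Set $\Psi(p^0):=f_{p^0}+E_{p^0}a^0+v^0$ and $\mathcal G(p^0):=p^1$. By uniqueness, $S_T\circ\Psi=\Psi\circ\mathcal G$ wherever $\chi=1$.

*Expansion of $\mathcal G$.* We have $v^0=\chi\mathcal Q_{p^{-1}}d^{-1}+O(\nu^2)$, where $d^{-1}=O(\nu)$ is the value of $d$ at step $-1$. By (3.6), $\pi_p\mathcal Q_p=O(\nu)$. Thus $\pi_{p^0}v^0=O(\nu^2)$. Now (3.5)–(3.7) yield, with $p=p^0$,
$$\mathcal G(p)-p=\pi_p(S_Tf_p-f_p)+\pi_p(E_pa^0+v^0)+O(\nu^2)=T\pi_p\mathcal F(f_p)+O(\nu^2).$$

*Change of parameters.* A small change of the parameters adds to $\mathcal F$ a smooth map from a ball in $C^{3/2}$ to $C^{1/2}$. For small $\beta$, this follows by solving (1.2) with a Neumann series. The added map and any fixed number of its derivatives can be made smaller than $\nu^2$, uniformly in the period. So (3.5)–(3.8) persist. ∎

### 3.4. Limit equations for pairs

From now on $K_0$, $K_2$, $H$, $M$ and $\Omega'$ without argument are evaluated at $\varrho_0$. Let $\gamma,\mu,F>0$ be fixed, and put
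$$\varepsilon_1:=\Big(\frac{|\Omega'|K_2}R\Big)^{1/2},\qquad\varepsilon_2:=\Big(\frac{2K_2}{HR}\Big)^{1/2}.$$
We choose $\eta$, $B$ and $\alpha$, in this order, by
$$\frac{K_0(k_0r_0)}{K_0(k_2r_0)}=3+\frac{8C_2\mu}{C_1\gamma F},\qquad B=\frac{\gamma\varepsilon_1}{\ell_0},\qquad s:=\frac{\alpha\mathfrak m}{2\pi}=\frac{4C_2R^2K_0(k_2r_0)}{\gamma F\varepsilon_1}.\tag{3.10}$$
By (3.4) and the intermediate value theorem, the first equation has a solution $0<\eta=O(1/R)$. Consequently, $h>0$ and $\alpha\asymp R^2e^{-r_0}$, so Lemma 3.3 applies.

Consider $N$ pairs of nuclei per period cell. The $j$-th pair lies near a point $\mathbf H_j$. These points and their periodic copies are at least $e^{r_0}$ apart. In the notation of Section 2.4, we describe the $j$-th pair by $\mathbf w_j=(x,y,z,\phi,\mathbf Y)\in\mathbb R^6$, where
$$c_+=\frac{\varepsilon_1\varepsilon_2}{K_2}\,x,\qquad c_-=\varepsilon_2y,\qquad r=r_0+z,\qquad\overline{\mathbf X}=\mathbf H_j+\frac{HR}{2\varepsilon_1}\mathbf Y.$$
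We call $(x,y,z)$ the *shape* of the pair. Let $\mathcal V$ be the vector field of the system
$$x'=zy+\gamma Mx,\qquad y'=x+\gamma(K_0+Fe^{-z})y,\qquad z'=-2xy-\mu e^{-z},\tag{3.11}$$
$$\phi'=\frac\Theta{\sqrt2\,\pi}\,y,\qquad\mathbf Y'=\mathbf n(\phi).\tag{3.12}$$

**Lemma 3.4.** *Let $b>0$ and $\Delta\tau:=\varepsilon_1sT/R^2$. On the set where all shapes and all $\mathbf Y$ are bounded by $b$,*
$$\mathcal G(\mathbf w)_j=\mathbf w_j+\Delta\tau\,\big(\mathcal V(\mathbf w_j)+\mathcal E_j(\mathbf w)\big).$$
*The supremum and the Lipschitz constant of $\mathcal E$ tend to zero as $R\to\infty$, uniformly in $N$.*

*Proof.* We have $\Delta\tau\asymp R^{-1/2}e^{-r_0}$. The change of coordinates and its inverse have derivatives bounded by powers of $R$. Therefore all terms of size $R^Ce^{-3r_0/2}$ are negligible. These include:

- the error in Lemma 3.3;
- the quadratic error from changing coordinates in one step;
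- products of a flow with the tail of another nucleus;
- the influence of all other pairs, whose flows sum to $O(\alpha R^2e^{-3r_0})$ by (2.3).

It remains to compute $\pi_p\mathcal F(f_p)$ for one pair. The stress of a nucleus is radial and exponentially localized. By Taylor's formula and (2.3), within distance $R$ of its partner it generates the flow of Lemma 2.1, with errors $O(sR^{-3-k})$ in the $k$-th derivatives. Moreover, $[\mathbf u]_k\le CsR^{-1-k}$ at the partner. These bounds persist under differentiation with respect to $\varrho$ and the angles. By Lemma 3.2 ii), the flow thus contributes (2.4)–(2.5) with $\ell=\gamma\varepsilon_1$, up to errors $O(R^{-2})$ in $C^1$.

By Lemma 3.2 iii), the direct interaction produces opposite central velocities and opposite rotations. It therefore does not affect $c_+$, $\phi$ or $\overline{\mathbf X}$. To $\dot c_-$ and $\dot r$ it adds, respectively,
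$$\frac{4C_2R^2}s\tilde A_2(r)(1-c_-^2)c_-=\varepsilon_1\varepsilon_2\big(\gamma Fe^{-z}y+o(1)\big),$$
$$-\frac{C_1R^2}{2s}\big[A_0(r)+3A_2(r)(2c_-^2-1)\big]=\varepsilon_1\big(-\mu e^{-z}+o(1)\big).$$
Here we used (3.10), and the errors are small in $C^1$ with respect to the shape.

Finally, insert $-\Omega(\varrho)=|\Omega'|z/R+O(R^{-2})$ and $-2G'(\varrho_0)/\varrho_0=K_2/2$, and pass to the time $\tau=\varepsilon_1st/R^2$. This gives (3.11)–(3.12). The errors $O(R^{-2})$ are multiplied by at most $CR^{3/2}$. ∎

## 4. Chaotic motion of pairs

System (3.11) is a relative of the diffusionless Lorenz equations [27], with time reversed. We fix
$$F:=\frac{2(M-3K_0)}{3J(1)}>0,\qquad J(Z):=\int_{-1}^1e^{Z(1-2t^2)}\,dt.$$

### 4.1. Existence of a horseshoe

For an orbit segment of (3.11), solve (3.12) starting from $\phi=0$, $\mathbf Y=0$. We call the final values the *turn* and the *displacement* of the segment.

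**Lemma 4.1.** *For every $\kappa>0$ there are $\gamma,\mu,\tau_*>0$ and two disjoint squares $\Sigma_\pm$ transversal to (3.11), with $C^3$ coordinates $(q^s,q^u)\in[-2,2]^2$, such that the following holds.*

*For all signs $\sigma,\tilde\sigma$ and all $(q^s,\tilde q^u)\in[-2,2]^2$, there is an orbit segment from a point $(q^s,q^u)\in\Sigma_\sigma$ to a point $(\tilde q^s,\tilde q^u)\in\Sigma_{\tilde\sigma}$. It meets $\Sigma_+\cup\Sigma_-$ only at its ends. As functions of $(q^s,\tilde q^u)$, the quantities*
$$q^u,\qquad\tilde q^s,\qquad\frac{\text{duration}}{\tau_*}-1,\qquad\text{turn}-\sigma\Theta,\qquad\frac{\text{displacement}}{\tau_*}-\mathbf n(\sigma\Theta)$$
*have $C^1$ norm at most $\kappa$.*

*Proof.* *Heteroclinic orbits for $\mu=0$.* For small $\gamma$, the segment $\frac12\le z\le2$ of the $z$-axis is a normally hyperbolic line of saddle equilibria. Put
$$Z:=z+y^2,\qquad\mathcal I:=2x^2-2Zy^2+y^4.$$
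Then $\mathcal I=0$ on the axis, and
$$Z'=2\gamma(K_0+Fe^{-z})y^2,\qquad\mathcal I'=4\gamma\big(Mx^2-Z(K_0+Fe^{-z})y^2\big).\tag{4.1}$$
For $\gamma=0$, we have $y''=Zy-y^3$, with the homoclinic orbits $y=\pm\sqrt{2Z}\operatorname{sech}(\sqrt Z\tau)$. Along these,
$$\int x^2=\tfrac43Z^{3/2},\qquad\int y^2=4Z^{1/2},\qquad\int e^{-z}y^2=2Z^{1/2}J(Z),\qquad\int y=\pm\sqrt2\,\pi.$$

Near $x=0$, $y=\sqrt{2Z}$, the functions $(Z,\mathcal I)$ are coordinates on the plane $\{x=0\}$. The unstable and stable manifolds of the axis meet this plane in graphs over $Z$ which depend smoothly on $\gamma$. Integrating (4.1), we find that their difference is the Melnikov function
$$8\gamma Z^{3/2}\big(\tfrac23M-2K_0-FJ(Z)\big)+O(\gamma^2)\quad\text{in }C^1.$$
The function $J$ is convex and $J'(0)=\frac23$. Hence the leading term has a simple zero at $Z=1$.

For small $\gamma>0$, the two manifolds therefore intersect transversally along an orbit $\mathcal O_+$. It runs from a point $z=Z_1$ of the axis to a point $z=Z_2$, both close to $1$. By (4.1), $Z_2>Z_1$. The symmetry $(x,y)\mapsto(-x,-y)$ gives a second orbit $\mathcal O_-$. The turn along $\mathcal O_\pm$ tends to $\pm\Theta$ as $\gamma\to0$. We fix $\gamma$ so that the error is much smaller than $\kappa$.

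*Passage along the axis.* For small $\mu\ge0$, we use Fenichel coordinates near the axis (cf. [13, 17]), of any prescribed finite smoothness. In these,
$$v_s'=-\Lambda_sv_s,\qquad v_u'=\Lambda_uv_u,\qquad\zeta'=-\mu e^{-\zeta}+\Lambda_cv_sv_u.$$
Here $\Lambda_s,\Lambda_u\ge c>0$ and $\Lambda_c$ are functions of all the variables, and $\zeta=z$ on the axis.

We apply Deng's lemma [10], in the form given by Schecter [24], with $\mu$ as an additional centre variable. It states the following. Let $\rho$ be small, and suppose that $\bar\zeta(\tau):=\log(e^{\zeta_0}-\mu\tau)$ stays in a fixed compact subset of $(\frac12,2)$ for $0\le\tau\le\bar\tau$. Then the boundary value problem
$$v_s(0)=\pm\rho,\qquad v_u(\bar\tau)=\pm\rho,\qquad\zeta(0)=\zeta_0$$
has a solution, and
$$|v_s(\tau)|\le Ce^{-c\tau},\qquad|v_u(\tau)|\le Ce^{-c(\bar\tau-\tau)},\qquad|\zeta(\tau)-\bar\zeta(\tau)|\le Ce^{-c\bar\tau}.\tag{4.2}$$
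The same bounds hold for the first derivatives with respect to $(\tau,\bar\tau,\zeta_0)$.

Since $|y|\le C(|v_s|+|v_u|)$, the angle $\phi$ varies by $O(\rho)$ during such a passage. We fix $\rho$ so small that this is much smaller than $\kappa$.

*The squares.* The orbit $\mathcal O_\sigma$ leaves the box $|v_s|,|v_u|\le\rho$ through the face $v_u=\sigma\rho$. It returns through a face $|v_s|=\rho$. For points near its exit point, let $v_u^{\rm in}$ and $\zeta^{\rm in}$ be the coordinates at the return. By transversality, $(v_s,v_u^{\rm in})$ are coordinates on the exit face, uniformly for small $\mu$. We define $\Sigma_\sigma$ by
$$(q^s,q^u):=\mu^{-3}(v_s,v_u^{\rm in})\in[-2,2]^2.$$
On $\Sigma_\sigma$ we have $\zeta=Z_1+O(\mu)$ and $\zeta^{\rm in}=Z_2+O(\mu)$, with $q$-derivatives $O(\mu^3)$. Set $\tau_*:=(e^{Z_2}-e^{Z_1})/\mu$.

A passage of duration $\bar\tau$ connects the orbit of $q\in\Sigma_\sigma$ to $\tilde q\in\Sigma_{\tilde\sigma}$ if
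$$q^u=\mu^{-3}v_u(0),\qquad\tilde q^s=\mu^{-3}v_s(\bar\tau),\qquad\bar\tau=\mu^{-1}\big(e^{\zeta^{\rm in}(q)}-e^{\zeta(\tilde q)}+e^{\zeta(\bar\tau)}-e^{\bar\zeta(\bar\tau)}\big).$$
By (4.2), these equations form a contraction for $(q^u,\tilde q^s,\bar\tau)$, with $\bar\tau=\tau_*+O(1)$. The resulting $q^u$ and $\tilde q^s$ are $O(e^{-c/\mu})$ in $C^1$.

The derivatives of $\bar\tau$, and of the orbit at each time, with respect to $(q^s,\tilde q^u)$ are $O(\mu^2)$. Integration over a time $O(1/\mu)$ shows that the turn, and the displacement divided by $\tau_*$, have derivatives $O(\mu)$. The segment follows $\mathcal O_\sigma$ for a bounded time and then stays in the box, where $\phi$ remains close to $\sigma\Theta$. All assertions follow for small $\mu$. ∎

### 4.2. A uniform orbit count

We now show that weak coupling of arbitrarily many copies of (3.11)–(3.12) leaves each copy one free binary choice per step, while its position stays bounded.

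**Lemma 4.2.** *There are $\gamma,\mu,b,\tau_1,\kappa_1,d_1>0$ with the following property. Cut off the first four components of $\mathcal V$ smoothly outside $|(x,y,z)|\le b$, and let $\Phi^\tau$ be the product flow on $(\mathbb R^6)^N$. Let $\mathcal H$ be a map such that $\mathcal H-\Phi^{\tau_1}$ has supremum and Lipschitz constant at most $\kappa_1$.*

*Then for every $n$ there are $2^{Nn}$ points $\mathbf w$ such that:*

*i) on the arcs $\Phi^\tau\mathcal H^i\mathbf w$, for $0\le\tau\le\tau_1$ and $0\le i\le n$, all shapes and all $\mathbf Y$ are bounded by $b-1$;*

*ii) for any two of these points, there are $1\le i\le n$ and $0\le\tau\le\tau_1$ at which the shapes of some pair differ by at least $d_1$.*

*Proof.* *Steering.* There is an integer $k_*\ge4$ with the following property. For every angle $\phi$, unit vector $\mathbf e$, signs $\sigma_0,\sigma_1$, and $k\ge k_*-1$, one can choose $\sigma_2,\dots,\sigma_k$ such that
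$$\sum_{l=1}^k\mathbf e\cdot\mathbf n\big(\phi+\Theta(\sigma_0+\dots+\sigma_{l-1})\big)\ge2.\tag{4.3}$$
Indeed, always turn towards $\mathbf e$. After a bounded number of steps, consecutive angles measured from $\mathbf e$ lie on opposite sides of $0$ and differ by $\Theta$. The sum of their cosines is then at least $2\cos^2(\Theta/2)$. This is positive by Lemma 2.2.

Apply Lemma 4.1 with $\kappa$ small depending on $k_*$. Put $\tau_1:=k_*\tau_*$. Choose $b$ such that $b-2$ exceeds $\tau_*(k_*+3)^2$ and bounds the shapes along all segments.

*Discs.* For one pair, we use the local diffeomorphisms
$$(q^s,q^u,c,\phi,\hat{\mathbf Y})\mapsto\Phi^{\tau_*c}(q,\phi,\tau_*\hat{\mathbf Y}),\qquad q\in\Sigma_\sigma,\quad|c|\le3,$$
as charts. By compactness and Euclidean invariance, their local inverses are defined on balls of a uniform radius and have uniformly bounded first and second derivatives.

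A *disc* is a graph over $q^u\in[-1,1]^N$ in a product of such charts. We require its remaining coordinates to be $1$-Lipschitz and to satisfy
$$|q^s_j|\le1,\qquad-2\le c_j\le0,\qquad|\hat{\mathbf Y}_j(0)|\le(k_*+2)^2.$$
We claim that for every disc and every choice of $N$ signs, the image under $\mathcal H$ of a suitable part of the disc is again a disc.

*Choice of words.* For the $j$-th pair, let $\sigma_0$ be the sign of its chart and $\sigma_1$ the chosen sign. Take $k$ with
$$c_j(0)+k_*-k\in[-\tfrac32,-\tfrac12],$$
so that $|k-k_*|\le1$. Complete the word $\sigma_0,\dots,\sigma_k$ by (4.3), with $\phi=\phi_j(0)$ and with $\mathbf e$ pointing from $\hat{\mathbf Y}_j(0)$ to the origin.

The segments of Lemma 4.1 can be concatenated along this word. Given the initial $q^s$ and the final $q^u$, the matching conditions form a contraction. A further contraction matches the initial points with the disc. So for each $t\in[-2,2]^N$ there is a point of the disc whose components follow their words and reach the last squares with unstable coordinates $t$. Its coordinate $q^u(t)$ has size and Lipschitz constant $O(\kappa)$, with constants depending only on $k_*$.

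*The image.* In the charts of the last squares, the image of this point under $\Phi^{\tau_1}$ has unstable coordinate $t$. Its other coordinates are $O(\kappa)$-Lipschitz in $t$. Up to $O(\kappa)$, they satisfy
$$q_j^s=0,\qquad c_j=c_j(0)+k_*-k,\qquad\hat{\mathbf Y}_j=\hat{\mathbf Y}_j(0)+\sum_{l=1}^k\mathbf n\big(\phi_j(0)+\Theta(\sigma_0+\dots+\sigma_{l-1})\big).$$
For $|t|\le\frac32$, replacing $\Phi^{\tau_1}$ by $\mathcal H$ changes these coordinates by at most $C\kappa_1$ in supremum and Lipschitz constant. Choose $C\kappa_1\le\kappa$. Then the image contains a $1$-Lipschitz graph over $[-1,1]^N$.

By (4.3), the new central position satisfies
$$|\hat{\mathbf Y}^{\rm new}_j|^2\le|\hat{\mathbf Y}_j(0)|^2-2|\hat{\mathbf Y}_j(0)|+(k_*+2)^2.$$
Hence $|\hat{\mathbf Y}^{\rm new}_j|\le(k_*+2)^2$, and the claim is proved.

*Counting.* Start with the disc on which all coordinates other than $q^u$ vanish. Apply the claim $n+1$ times, with a fixed choice of signs the first time. This gives $2^{Nn}$ points. For small $\kappa_1$, their arcs stay close to the segments of Lemma 4.1, which yields i).

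Consider two of the points at the first step at which their signs differ, say for the pair $j$. At this step they lie on the same disc. Thus one arc meets $\Sigma_+$ and the other meets $\Sigma_-$, at times which differ by $O(\kappa)\tau_*$. The points of the segments within time $\tau_*/2$ of $\Sigma_-$ form a compact set disjoint from $\Sigma_+$. Its distance $d_1$ from $\Sigma_+$ gives ii). ∎

## 5. Passage to large domains: Extensivity

**Lemma 5.1.** *Let $0<\Gamma\le1$ and $0\le\beta\le\beta_0$, where $\beta_0>0$ is locally uniform in the other parameters, and let $L\ge1$. Then $(\mathcal P)$ is globally well posed in $\mathcal X_L$. The closure $\mathcal B_L$ of $S(1)\mathcal X_L$ is compact. The global attractor $\mathcal A_L:=\bigcap_{t\ge0}S(t)\mathcal B_L$ satisfies*
$$h_{\rm top}(\mathcal A_L)\le C\dim\mathcal A_L\le C'L^2.$$

*Proof.* For $\psi\in\mathcal X_L$, equation (1.2) is a coercive Stokes system with Hölder coefficients. By the Lax–Milgram theorem and Schauder theory (cf. [15]), it determines $\mathbf u\in C^{3/2}$ as a smooth function of $\psi$. This gives local well-posedness. The conditions defining $\mathcal X_L$ are preserved.

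*A priori bounds.* Every polynomial moment $\mathcal M$ of $\psi$ is bounded, since $\psi\ge0$ and $\langle\psi\rangle=1$. The stress depends on $\psi$ only through moments of order at most four. For small $\beta$, Section 2.3 therefore gives
$$\|\mathbf u\|_\infty+\|\nabla\mathbf u\|_{L^4_{\rm uloc}}\le C.$$
Each moment solves
$$\partial_t\mathcal M-\Delta\mathcal M=-\operatorname{div}(\mathbf u\mathcal M)+g,\qquad|g|\le C(1+|\nabla\mathbf u|).$$
In Duhamel's formula for the $C^{1/2}$ norm, the two terms have the integrable singularities $t^{-3/4}$ and $t^{-1/2}$. So the moments stay bounded in $C^{1/2}$, and $\mathbf u$ stays bounded in $C^{3/2}$. Since (1.1) is linear for given $\mathbf u$ and $V$, the solution is global.

For $t\ge\frac14$, the bound on the moments is independent of the data. After decreasing $\beta_0$, a Neumann series gives $\|\mathbf u(t)\|_{3/2}\le C$ for these times. Now $\psi$ is a nonnegative solution of a linear parabolic equation with bounded Hölder coefficients and bounded local mass. Local boundedness and Duhamel's formula give $\|\psi(t)\|_{7/4}\le C$ for $t\ge1$. Hence $\mathcal B_L$ is compact.

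*Dimension and entropy.* Duhamel's formula for the difference of two solutions yields
$$\|S(1)\psi-S(1)\tilde\psi\|_{7/4}\le C\|\psi-\tilde\psi\|_{3/2}\qquad\text{on }\mathcal B_L.\tag{5.1}$$
We follow the standard smoothing argument (cf. [29]). By the Arzelà–Ascoli theorem on $O(L^2)$ overlapping squares, the periodic unit ball of $C^{7/4}$ is covered by $e^{CL^2}$ balls of any fixed radius in $C^{3/2}$. Thus $S(1)$ maps each subset of $\mathcal B_L$ into $e^{CL^2}$ sets of half its diameter. Iteration on $\mathcal A_L$ gives $\dim\mathcal A_L\le CL^2$.

Finally, the entropy of a Lipschitz map is at most the upper box dimension times the positive part of the logarithm of its Lipschitz constant (cf. [16]). By (5.1), this constant is independent of $L$. ∎

**Theorem 5.2 (Main Theorem: Extensive chaos).** *There is a nonempty open set $\mathcal O\subset(0,\infty)^5$, and there are constants $\beta_1,c,C,L_0>0$, such that the following holds. If $(\xi,h,B,\alpha,\Gamma)\in\mathcal O$, $0\le\beta<\beta_1$ and $L\ge L_0$, then $(\mathcal P)$ has a compact global attractor $\mathcal A_L\subset\mathcal X_L$, and*
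$$cL^2\le h_{\rm top}(\mathcal A_L)\le CL^2,\qquad cL^2\le\dim\mathcal A_L\le CL^2.$$

*Proof.* *Choice of parameters.* Fix the constants of Lemma 4.2. For large $R$, to be fixed below, set $\Gamma=\delta R^{-2}$ and define the other parameters by (3.1) and (3.10). Choose a neighbourhood $\mathcal O$ of this point, and $\beta_1$, so small that Lemmas 3.3 and 5.1 apply. By Lemma 5.1, it suffices to prove the lower bound for the entropy.

*Construction of solutions.* In the variables of Section 3, the period is $\sqrt\delta L$. We place
$$N:=\lfloor\sqrt\delta Le^{-r_0}\rfloor^2$$
points $\mathbf H_j$ on a square grid. Apply Lemma 3.4 with the radius $b$ of Lemma 4.2. Extend each component of $\mathcal E$ to $(\mathbb R^6)^N$, keeping its supremum and Lipschitz constant, and cut off $\mathcal V$ as in Lemma 4.2. This extends $\mathcal G$ to all of $(\mathbb R^6)^N$.

The product vector field has bounded first and second derivatives, uniformly in $N$. We apply the discrete Gronwall inequality to orbits and to their difference quotients. It shows that $\mathcal G^l-\Phi^{l\Delta\tau}$ tends to zero in supremum and Lipschitz constant as $R\to\infty$. The convergence is uniform in $N$ and in
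$$l\le l_1:=\lfloor\tau_1/\Delta\tau\rfloor.$$
So, for $R$ large independently of $L$, Lemma 4.2 applies to $\mathcal H:=\mathcal G^{l_1}$.

By Lemma 4.2 i), the resulting $\mathcal G$-orbits stay in the region where nothing was modified. By Lemma 3.3, the map $\Psi$ turns them into $2^{Nn}$ solutions of $(\mathcal P)$. These lie in $\mathcal X_L$, because $\psi_\eta+\delta\Psi>0$.

*Separation.* Suppose that $\|\Psi(p)-\Psi(\tilde p)\|_\infty\le\nu$ for two configurations in this region. Then $\|f_p-f_{\tilde p}\|_\infty\le C\nu$. The nuclei are far apart, and a nucleus determines its position and its angle modulo $\pi$. Hence the nuclei of $p$ and $\tilde p$ match up to errors which vanish as $R\to\infty$. Applying $\pi_p$ and (3.6) improves these errors to $C\nu$.

The matching respects the labels. Different pairs lie near different grid points, and within a pair $\vartheta_1$ is close to $0$ while $\vartheta_2$ is close to $\pi/2$. Thus all shapes agree up to $CR\nu$, which is less than $d_1/2$ for large $R$. We now fix $R$.

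By Lemma 4.2 ii), any two of our solutions therefore differ by more than $\delta\nu$ in the supremum norm at some time in $[t_1,(n+1)t_1]$. Here $t_1:=l_1T/\delta\ge1$ is measured in the original time. During this interval, the solutions lie in $\mathcal B_L$.

*Conclusion.* The semiflow is continuous on the compact set $\mathcal B_L$, and its entropy equals the entropy on its nonwandering set (cf. [28]). That set lies in $\mathcal A_L$. Letting $n\to\infty$, we obtain
$$h_{\rm top}(\mathcal A_L)\ge\frac{N\log2}{t_1}.$$
The numbers $r_0$ and $t_1$ do not depend on $L$. For $L\ge L_0:=e^{r_0}/\sqrt\delta$, we have $N\ge\frac14\delta e^{-2r_0}L^2$. This completes the proof. ∎

**Remark 5.3.**

i) By the variational principle, $(\mathcal P)$ has ergodic invariant measures whose Kolmogorov–Sinai entropy is at least $cL^2/2$.

ii) For $\beta=0$, rotating $\mathbf m$ by $\pi/2$ about the third axis changes $(\alpha,B)$ into $(-\alpha,-B)$. The bounds therefore also hold for extensile stress and $B<0$.

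iii) For $\beta=0$, the strain $D$ is a linear, self-adjoint, Euclidean-invariant function of $Q$ of size $O(\alpha)$. The equations do not change if we replace $B$ by $1$ and add $\frac{1-B}2\,\mathbf m\cdot D\mathbf m$ to $V$. So the theorem also covers slender rods whose interaction has this weak, specially chosen nonlocal correction. We have not proved it for slender rods with the pure Maier–Saupe potential.
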